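\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathcal{CC}}
\newcommand{\CD}{\mathcal{CD}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ep}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Decompositions into Cliques of Order at Most Four\\ and Weighted Clique Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s conjectured that the edges of every $n$-vertex graph can be partitioned into cliques of total cost at most $\floor{n^2/4}$, where a clique of order $i$ costs $i-1$. Balogh, He, Krueger, Nguyen, and Wigal proved this asymptotically, and Zhang proved it for large $n$. We show that for large $n$ the same bound can be met using only edges, triangles, and copies of $K_4$, with exactly one exception: $K_n$ with $n\equiv5\pmod 6$ costs one more. The order four cannot be lowered, and none of the three costs can be raised. We also strengthen Zhang's theorem on the conjecture of Dau, Milenkovic, and Puleo. For large $n$, the Tur\'an graph remains the unique graph whose $t$-cliques are most expensive to cover when a clique of order $i$ costs $1+\lambda(i-t)$, for any fixed $0\le\lambda<1$. This range of $\lambda$ is best possible.
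\end{abstract}

\section{Introduction}\label{sec:intro}

A family of cliques of a graph $G$ is a \emph{$t$-clique cover} if each copy of $K_t$ in $G$ lies in at least one member, and a \emph{$t$-clique decomposition} if each lies in exactly one. Given a vector $\bc=(c_i)$, we charge $c_i$ for each member of order $i$, and write $\CC_t(G,\bc)$ and $\CD_t(G,\bc)$ for the least cost of a cover and of a decomposition. Setting $c_i=\infty$ forbids cliques of order $i$. We omit $\bc$ when all costs are $1$. Let $k_t(G)$ be the number of $t$-cliques of $G$, and let $T_{n,t}$ be the balanced complete $t$-partite graph on $n$ vertices.

How large can these parameters be for a graph on $n$ vertices? Erd\H{o}s, Goodman, and P\'osa~\cite{EGP} showed that $\CD_2(G)\le\floor{n^2/4}$, and that edges and triangles are enough for this bound. Gy\H{o}ri and Kostochka~\cite{GKo}, Kahn~\cite{Kahn81}, and Chung~\cite{Chung} obtained the same bound for the larger costs $c_i=i/2$. For these costs it took much longer to restrict the orders of the cliques. Kr\'al', Lidick\'y, Martins, and Pehova~\cite{KLMP} showed that edges and triangles are enough asymptotically, and the exact result for large $n$ is in~\cite{BLPPPV}. Erd\H{o}s proposed raising the costs further.

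\begin{conjecture}[Erd\H{o}s, see~\cite{BHKNW}]\label{conj:erdos}
With $c_i=i-1$, every $n$-vertex graph $G$ has $\CD_2(G,\bc)\le\floor{n^2/4}$.
\end{conjecture}

Gy\H{o}ri and Keszegh~\cite{GKe} settled the $K_4$-free case. In another direction, Dau, Milenkovic, and Puleo~\cite{DMP} conjectured that $\CC_t(G)\le k_t(T_{n,t})$ and proved this for $t=3$; Chen, He, and Xie~\cite{CHX} proved it for $t=4$. Balogh, He, Krueger, Nguyen, and Wigal~\cite{BHKNW} established both conjectures up to a factor $1+o(1)$. Recently Zhang removed the error terms.

\begin{theorem}[Zhang~\cite{Zhang}]\label{thm:zhang}
Conjecture~\ref{conj:erdos} holds for all large $n$. Also, if $t\ge2$ and $n\ge n_0(t)$, then every $n$-vertex graph $G$ has $\CC_t(G)\le k_t(T_{n,t})$, with equality only for $T_{n,t}$.
\end{theorem}

We strengthen both halves of Theorem~\ref{thm:zhang}. Our main result determines which cliques are needed for Erd\H{o}s's bound. Call an edge, a triangle, or a $K_4$ a \emph{block}, and put
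\[
f(G)=\CD_2(G,\bc),\qquad\text{where } c_2=1,\ c_3=2,\ c_4=3,\text{ and } c_i=\infty \text{ for } i\ge5 .
\]

\begin{theorem}\label{thm:main}
Let $G$ be an $n$-vertex graph with $n$ sufficiently large. Then $f(G)\le\floor{n^2/4}$, unless $G=K_n$ and $n\equiv5\pmod6$, in which case $f(G)=\floor{n^2/4}+1$.
\end{theorem}

In other words, apart from the exception, a large graph with $\floor{n^2/4}+k$ edges contains $a$ triangles and $b$ copies of $K_4$, all edge-disjoint, with $a+3b\ge k$. Since $K_n$ is itself a clique of cost $n-1$, Theorem~\ref{thm:main} implies the first half of Theorem~\ref{thm:zhang}. It also implies the theorem of~\cite{KLMP}: replace each $K_4$ by its four triangles with weight $1/2$, and round by~\cite{HR}.

Theorem~\ref{thm:main} is sharp in several ways. Without copies of $K_4$, the graph $K_n$ would cost at least $\frac23\binom n2$. Raising $c_2$, $c_3$, or $c_4$ breaks the bound even asymptotically, as shown by $K_{n/2,n/2}$, $K_{n/2,n/4,n/4}$, and $K_n$, respectively. Some lower bound on $n$ is needed, since $f(K_6)>9$.

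Zhang remarks that the construction in~\cite{Zhang} uses only cliques of order at most four. That construction applies to graphs close to the join of an independent set of size $n/2$ with an arbitrary graph. All other graphs are handled there, as in~\cite{BHKNW}, by fractional decompositions into cliques of unrestricted order. Those arguments do not apply to $f$, which has the additional extremal graph $K_n$.

Our second result extends the other half of Theorem~\ref{thm:zhang} from constant costs to linear costs.

\begin{theorem}\label{thm:cover}
Fix $t\ge2$ and $0\le\lambda<1$, and let $c_i=1+\lambda(i-t)$ for $i\ge t$. If $n$ is sufficiently large, then every $n$-vertex graph $G$ has $\CC_t(G,\bc)\le k_t(T_{n,t})$, with equality if and only if $G$ is isomorphic to $T_{n,t}$.
\end{theorem}

The case $\lambda=0$ is Zhang's, and for $\lambda>0$ the bound was known asymptotically~\cite{BHKNW}. Taking $\lambda=1/t$ gives a cover whose orders sum to at most $t\cdot k_t(T_{n,t})$, which is a covering analogue of the Gy\H{o}ri--Kostochka--Kahn--Chung theorem for every $t$. The statement is false for every $\lambda\ge1$; see the end of Section~\ref{sec:cover}. We do not settle either of the two conjectures for small $n$.

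\subsection{Proof framework}

We call an $n$-vertex graph \emph{$\ep$-complete} if it has at most $\ep n^2$ non-edges. We call it an \emph{$\ep$-join} if it has a vertex partition $A\cup B$ such that $\bigl||A|-n/2\bigr|\le\ep n$, at most $\ep n^2$ edges lie inside $A$, and at most $\ep n^2$ pairs between $A$ and $B$ are non-edges. The graph inside $B$ is unrestricted. The main step is to show that every graph with $f$ close to $n^2/4$ has one of these two forms.

\begin{theorem}\label{thm:stability}
For every $\ep>0$ there is $\rho>0$ such that, for large $n$, every $n$-vertex graph $G$ with $f(G)\ge(1/4-\rho)n^2$ is $\ep$-complete or an $\ep$-join.
\end{theorem}

The proof uses neither the symmetrization of~\cite{BHKNW} nor the forest polytope used in~\cite{Zhang}. We take an optimal dual weighting of the edges, choose a heaviest triangle, and average over the ways of attaching a fourth vertex. For fractional packings by cliques of a single order, related bounds were proved by Balogh and Wigal~\cite{BW} and by He and Ma~\cite{HM}, who also work in the dual.

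The two forms are then treated exactly.

\begin{theorem}\label{thm:complete}
There is $\ep>0$ such that the conclusion of Theorem~\ref{thm:main} holds for all sufficiently large $\ep$-complete graphs.
\end{theorem}

\begin{theorem}\label{thm:join}
There is $\ep>0$ such that, for large $n$, every $n$-vertex $\ep$-join $G$ has $f(G)\le\floor{n^2/4}$.
\end{theorem}

Theorem~\ref{thm:join} is in substance the construction of Zhang mentioned above. We include a proof to keep the paper self-contained.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\ep$ small enough for Theorems~\ref{thm:complete} and~\ref{thm:join}. The value of $f$ in the exceptional case is given by Theorem~\ref{thm:complete}. Suppose $f(G)>\floor{n^2/4}$. By Theorem~\ref{thm:join}, $G$ is not an $\ep$-join, so it is $\ep$-complete by Theorem~\ref{thm:stability}. By Theorem~\ref{thm:complete}, $G=K_n$ and $n\equiv5\pmod6$.
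\end{proof}

Sections~\ref{sec:stability}, \ref{sec:complete}, and~\ref{sec:join} contain the proofs of Theorems~\ref{thm:stability}, \ref{thm:complete}, and~\ref{thm:join}. We prove Theorem~\ref{thm:cover} in Section~\ref{sec:cover}. In Section~\ref{sec:gap} we disprove a conjecture from~\cite{BHKNW} on the integrality gap for covers.

\section{Stability: proof of Theorem~\ref{thm:stability}}\label{sec:stability}

A \emph{fractional decomposition} gives the blocks of $G$ nonnegative weights so that the blocks through each edge have total weight $1$. Let $f^*(G)$ be the least cost of one. We first note that $f$ and $f^*$ are close.

\begin{lemma}\label{lem:round}
Every $n$-vertex graph $G$ has $f(G)\le f^*(G)+o(n^2)$.
\end{lemma}

\begin{proof}
Haxell and R\"odl~\cite{HR} proved that, for each fixed graph $F$, the maximum number of edge-disjoint copies of $F$ in $G$ is within $o(n^2)$ of the maximum weight of a fractional $F$-packing.

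Take an optimal fractional decomposition. Let $\alpha$ and $\beta$ be the total weights of its triangles and its copies of $K_4$, so that $f^*(G)=e(G)-\alpha-3\beta$. Fix $\gamma>0$, and let $F$ be the disjoint union of $p=\floor{\alpha/(\gamma n^2)}$ triangles and $q=\floor{\beta/(\gamma n^2)}$ copies of $K_4$. There are boundedly many possibilities for $F$. If $p=q=0$, then $f(G)\le e(G)\le f^*(G)+4\gamma n^2$.

Otherwise sample $p$ triangles and $q$ copies of $K_4$ independently, with probabilities proportional to their weights. The blocks through a vertex have total weight at most $n$, so the samples are vertex-disjoint with probability $1-o(1)$. Give each copy of $F$ the weight $\gamma n^2$ times the probability that the samples form it. By the choice of $p$ and $q$, each edge receives weight at most $1$. Hence $G$ has $(\gamma-o(1))n^2$ edge-disjoint copies of $F$. Using their components as blocks, and all other edges singly, gives $f(G)\le f^*(G)+(4\gamma+o(1))n^2$. As $\gamma$ is arbitrary, the lemma follows.
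\end{proof}

Call $w:E(G)\to\mathbb R$ \emph{admissible} if the edges of every block $Q$ have total weight at most $|Q|-1$. By duality, $f^*(G)$ is the largest total weight of an admissible $w$. Given such a $w$, define
\[
M_{uv}=\begin{cases}1-2w(uv)&\text{if } uv\in E(G),\\ 1&\text{otherwise, including } u=v.\end{cases}
\]
Admissibility gives the following.
\begin{enumerate}
\item[(M1)] $M_{uv}\ge-1$ for all $u,v$.
\item[(M2)] $M_{uv}+M_{uy}+M_{vy}\ge-1$ for all $u,v,y$.
\item[(M3)] The sum of $M$ over the six edges of any $K_4$ is nonnegative.
\end{enumerate}
Indeed, if $u,v,y$ do not form a triangle, then one term in (M2) equals $1$ and (M1) applies.

Let $d_w(v)$ be the total weight of the edges at $v$, and put
\[
r(v)=\frac1n\sum_yM_{vy}=1-\frac{2d_w(v)}n,\qquad a=\max\Bigl\{0,-\min_{u,v}M_{uv}\Bigr\}\in[0,1].
\]
Let $X_v$ be the set of vertices not adjacent to $v$, including $v$ itself, and let $x_v=|X_v|/n$. Since $r(v)\ge x_v-a(1-x_v)$, we have
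\begin{equation}\label{eq:nonnbr}
x_v\le r(v)+a\qquad\text{and}\qquad 2x_v-1\le r(v).
\end{equation}

\begin{lemma}\label{lem:key}
Some vertex $v$ has $r(v)\ge\min\{a,1-a\}/16$. In particular, $d_w(v)\le n/2$.
\end{lemma}

\begin{proof}
This is clear if $a=0$, so let $a>0$. Put $\beta=\min\{a,1-a\}\ge0$ and $\eta=\beta/16$, and suppose that $r(v)<\eta$ for all $v$.

Choose $u,u'$ with $M_{uu'}=-a$; they are adjacent. By averaging, some $y$ has $M_{uy}+M_{u'y}<2\eta\le1-a$. For $y\in X_u\cup X_{u'}$ this sum is at least $1-a$, so our $y$ is adjacent to both $u$ and $u'$. Now let $v_1v_2v_3$ be a triangle for which the sum $\tau$ of $M$ over its edges is least. We have just shown that $\tau<-a+2\eta<0$.

Put $S(y)=M_{v_1y}+M_{v_2y}+M_{v_3y}$ and $b_i=S(v_i)$, labelled so that $b_1\le b_2\le b_3$. Since $b_1+b_2+b_3=3+2\tau<3$ and $\tau\ge-1$,
\begin{equation}\label{eq:b}
1-2a\le b_1\le1\qquad\text{and}\qquad b_1+b_2=2+\tau+M_{v_1v_2}\ge1-a .
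\end{equation}
There are three kinds of vertices $y$.
\begin{itemize}
\item If $y$ is adjacent to all of $v_1,v_2,v_3$, then $S(y)\ge-\tau>a-2\eta$ by (M3).
\item If $y\in X_{v_i}$ for exactly one $i$, then replacing $v_i$ by $y$ gives a triangle. So $S(y)\ge b_i$ by the minimality of $\tau$.
\item If $y\in X_{v_i}$ for at least two $i$, then $S(y)\ge1$ by (M1).
\end{itemize}
Let $s=\min\{b_2,a-2\eta\}\le1$. Then $S\ge b_1$ on $X_{v_1}$, and $S\ge s$ elsewhere. By~\eqref{eq:b}, both $s$ and $s+b_1$ are at least $\beta/2$. With $x=x_{v_1}$, the mean of $S$ is therefore at least
\[
xb_1+(1-x)s=x(s+b_1)+(1-2x)s .
\]
If $x\le1/2$, this is at least $(1-x)\beta/2\ge\beta/4$. If $x>1/2$, it is at least $\beta/4-\eta$ by~\eqref{eq:nonnbr}. In both cases it is at least $3\eta$. But the mean of $S$ equals $r(v_1)+r(v_2)+r(v_3)<3\eta$, a contradiction.
\end{proof}

Thus if every $r(v)$ is small, then $a$ is near $0$ or near $1$. These two alternatives give the two forms in Theorem~\ref{thm:stability}.

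\begin{lemma}\label{lem:structure}
For every $\ep>0$ there is $\eta>0$ such that, if $r(v)\le\eta$ for all $v$, then $G$ is $\ep$-complete or an $\ep$-join.
\end{lemma}

\begin{proof}
Let $\eta$ be small and put $\theta=\sqrt\eta$. All implied constants below are absolute. If $a\le16\eta$, then $x_v\le17\eta$ for all $v$ by~\eqref{eq:nonnbr}, and $G$ is $\ep$-complete. So by Lemma~\ref{lem:key} we may assume $a\ge1-16\eta$.

Choose an edge $u_1u_2$ with $M_{u_1u_2}=-a$, and put $g_i(y)=M_{u_iy}$. The function $g_1+g_2$ is at least $-16\eta$ by (M2), and its mean is at most $2\eta$. Hence all but $O(\theta n)$ vertices $y$ satisfy $g_1(y)+g_2(y)\le\theta$; call these \emph{good}. No good vertex lies in both $X_{u_1}$ and $X_{u_2}$. Let $Y_i$ be the set of good vertices in $X_{u_i}$, and let $C$ be the set of remaining good vertices. Note that $g_2\le-1+\theta$ on $Y_1$ and $g_1\le-1+\theta$ on $Y_2$.

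If $y,z$ both lie in $Y_1$, both in $Y_2$, or both in $C$, then
\begin{equation}\label{eq:inside}
M_{yz}\ge1-O(\theta).
\end{equation}
For $Y_1$ and $Y_2$, this is (M2) with $u_2$ and $u_1$, respectively. For $C$, either $M_{yz}=1$ or (M3) applies to $u_1u_2yz$.

We claim that $|C|\le\bigl||Y_1|-|Y_2|\bigr|+O(\theta n)$. We may assume that there is $y\in C$, and then $|g_1(y)|\le1+\theta$ by (M1). By (M2),
\[
M_{yz}\ge-g_1(y)-\theta\quad(z\in Y_2),\qquad M_{yz}\ge-g_2(y)-\theta\ge g_1(y)-2\theta\quad(z\in Y_1).
\]
With~\eqref{eq:inside}, this gives $\eta n\ge nr(y)\ge|C|+g_1(y)(|Y_1|-|Y_2|)-O(\theta n)$, proving the claim.

Let $A$ be the larger of $Y_1$ and $Y_2$, and let $B=V(G)\setminus A$. The claim gives $|A|\ge n/2-O(\theta n)$, and~\eqref{eq:nonnbr} gives $|A|\le(1+\eta)n/2$. Summing $r(y)\le\eta$ over $y\in A$ and using~\eqref{eq:inside}, we obtain
\begin{equation}\label{eq:cross}
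\sum_{y\in A,\ z\in B}(M_{yz}+1)=O(\theta n^2),
\end{equation}
where every term is nonnegative.

Let $\{P,P'\}=\{A,B\}$. For $y,y'\in P$, averaging (M2) over $z\in P'$ gives
\[
1-M_{yy'}\le\frac1{|P'|}\sum_{z\in P'}\bigl((M_{yz}+1)+(M_{y'z}+1)\bigr).
\]
By~\eqref{eq:cross}, the positive parts of the numbers $1-M_{yy'}$ sum to $O(\theta n^2)$. On the other hand, each $y\in P$ has $\sum_{y'\in P}(M_{yy'}-1)\le\eta n+|P'|-|P|=O(\theta n)$. Therefore $\sum_{y,y'\in P}|M_{yy'}-1|=O(\theta n^2)$.

Call a pair \emph{faulty} if it lies inside $A$ or $B$ and has $M\ge4/3$, or lies between $A$ and $B$ and has $M\ge-2/3$. There are $O(\theta n^2)$ faulty pairs, and they include all non-edges between $A$ and $B$. An edge of $A$ and an edge of $B$ must together span a faulty pair, for otherwise they span a $K_4$ violating (M3). Thus $e(A)e(B)=O(\theta n^4)$. So one side has $O(\sqrt\theta\,n^2)$ edges, and $G$ is an $\ep$-join.
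\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Assume $\ep<1$. Take $\eta$ from Lemma~\ref{lem:structure} for $\ep/2$, and let $\rho=\ep\eta/20$. By Lemma~\ref{lem:round}, some admissible $w$ has total weight at least $(1/4-2\rho)n^2$. Its restrictions to induced subgraphs are admissible. Applying Lemma~\ref{lem:key} repeatedly, we see that any $m$ vertices span weight at most $m(m+1)/4$.

As long as possible, delete a vertex of weighted degree less than $(1-\eta)m/2$, where $m$ is the current order. If $k$ vertices are deleted, the corresponding orders sum to at least $kn/2$, so
\[
(1/4-2\rho)n^2\le n(n+1)/4-\eta kn/4 .
\]
Hence $k\le(8\rho n+1)/\eta\le\ep n/2$. By Lemma~\ref{lem:structure}, the remaining graph is $(\ep/2)$-complete or an $(\ep/2)$-join. Restoring the deleted vertices, to $B$ in the second case, finishes the proof.
\end{proof}

\section{Almost complete graphs: proof of Theorem~\ref{thm:complete}}\label{sec:complete}

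Call edges and triangles \emph{small} blocks. If $G$ has $m$ non-edges, then a decomposition with $s$ small blocks costs
\begin{equation}\label{eq:cost}
\frac{e(G)+s}2=\floor{n^2/4}+\frac{s-m-\floor{n/2}}2 .
\end{equation}
The cost is an integer, so it is at most $\floor{n^2/4}$ whenever
\begin{equation}\label{eq:goal}
2s\le2m+n+2 .
\end{equation}
We use small blocks only to correct divisibility, and then apply the following result.

\begin{theorem}[see Barber, K\"uhn, Lo, and Osthus~\cite{BKLO}]\label{thm:design}
There is $0<\gamma<1/100$ such that the following holds for large $N$. An $N$-vertex graph with minimum degree at least $(1-3\gamma)N$ decomposes into copies of $K_4$ if its degrees are divisible by $3$ and its number of edges is divisible by $6$.
\end{theorem}

When all degrees are divisible by $3$, so is the number of edges, and only its parity remains to be checked. Implied constants in this section depend only on $\gamma$.

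\begin{lemma}\label{lem:divisible}
There is $\ep_1>0$ such that the following holds for large $N$. Let $G'$ have $N$ vertices, $m'\le\ep_1N^2$ non-edges, and minimum degree at least $(1-2\gamma)N$. Let $R_i$ be the set of vertices of degree $i$ modulo $3$. Then $G'$ has a decomposition with at most $|R_1|/2+|R_2|/3+O(\sqrt{m'}+1)$ small blocks.
\end{lemma}

\begin{proof}
Remove a maximal matching in $R_1$ and a maximal family of vertex-disjoint triangles in $R_2$. The vertices left over in $R_1$ span no triangle, and the same holds for $R_2$. By Mantel's theorem, a triangle-free set of size $\ell$ contains at least $\ell^2/4-\ell/2$ non-edges. So only $O(\sqrt{m'}+1)$ degrees are still not divisible by $3$.

Let $J$ be obtained from $K_4$ by subdividing an edge and attaching a leaf to the new vertex. Apart from the leaf, all its vertices have degree $3$. For each vertex $v$ whose degree is still $i\in\{1,2\}$ modulo $3$, remove $i$ copies of $J$ with leaf $v$. If the number of edges is then odd, remove a copy of $K_{3,3}$. We use the $O(\sqrt{m'}+1)$ edges of these copies as single blocks. For small $\ep_1$ the minimum degree stays at least $(1-3\gamma)N$. Hence the copies can be found greedily, and Theorem~\ref{thm:design} applies to what remains.
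\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $G$ have $m\le\ep n^2$ non-edges, where $\ep$ is small. Let $Z$ be the set of vertices in more than $\gamma n$ non-edges, so that $|Z|n\le2m/\gamma$.

For each $z\in Z$ in turn, take a maximal family of vertex-disjoint triangles of unused edges in $N(z)\setminus Z$, and add $z$ to each of them. The used edges outside $Z$ form a graph of maximum degree at most $2|Z|$. If $\ell$ vertices of $N(z)\setminus Z$ are missed, then Mantel's theorem gives $\ell^2/4-\ell/2\le m+|Z|\ell$, and so $\ell=O(\sqrt\ep\,n)$. Use all remaining edges meeting $Z$ as single blocks. Their number is $O(\sqrt\ep\,n|Z|)=O(\sqrt\ep\,m)\le m/4$.

The unused edges form a graph on $V(G)\setminus Z$ with at most $m+|Z|n=O(m)$ non-edges, and Lemma~\ref{lem:divisible} applies to it. Altogether $s\le m/4+n/2+O(\sqrt m+1)$. This gives~\eqref{eq:goal} if $m$ is at least some constant $m_0$.

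Now let $m<m_0$, so that $Z$ is empty. If $n\not\equiv2\pmod3$, then $|R_1|\le2m_0$, and Lemma~\ref{lem:divisible} gives $s\le n/3+O(1)$. We may therefore assume $n\equiv2\pmod3$.

Let $H$ be the graph formed by the non-edges, and let $U$ be the set of vertices in no non-edge. For $i\in\{1,2\}$, let $h_i$ count the vertices with $d_H(v)\equiv i\pmod3$. Let $p(v)\in\{0,1,2\}$ be the residue of $d_G(v)\equiv1-d_H(v)$ modulo $3$. Then
\[
P:=\sum_vp(v)=n-h_1+h_2 .
\]
Choose $k\in\{0,1,2,3\}$ with $P+3k\equiv2e(G)\pmod4$, and call $k$ vertices of $U$ \emph{special}.

We construct $L\subseteq G$ in which the special vertices have degree $4$ and every other vertex $v$ has degree $p(v)$. If $k=3$, start with the triangle on the special vertices. If $k=2$ and $H$ is a triangle, start with a triangle on the special vertices and one vertex of $H$. Next, complete the degrees of the special vertices and the vertices outside $U$ by edges to distinct nonspecial vertices of $U$. Since $P+3k$ is even, an even number of vertices of $U$ remain, and we match them.

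All degrees of $G-L$ are divisible by $3$, and $e(L)=(P+3k)/2\equiv e(G)\pmod2$. So Theorem~\ref{thm:design} applies to $G-L$. We use the starting triangle, if any, as one block, and all other edges of $L$ singly. Then $2s=P+3k$ if there is no starting triangle, and $2s=P+3k-4$ if there is one. Thus $2s\le P+6$ always, and $2s\le P+5$ if $H$ is a triangle.

If $H$ is a triangle, then $2s\le n+8$, which is~\eqref{eq:goal}. If $H$ is any other nonempty graph, it suffices to show that $2m+h_1-h_2\ge4$. Write this quantity as a sum over the vertices of $H$. A vertex of degree $2$ contributes $1$, and every other nonisolated vertex contributes at least $2$. This settles a single edge, a path with two edges, and every graph with at least four nonisolated vertices.

Finally let $G=K_n$, so $P=n$. If $n$ is even, then $k=0$ and~\eqref{eq:goal} holds. If $n\equiv5\pmod6$, then $k=1$ and $s=\floor{n/2}+2$, so the cost is $\floor{n^2/4}+1$. For the lower bound, every vertex has degree $1$ modulo $3$. In any decomposition it therefore lies in a single-edge block or in at least two triangles. Dividing each small block equally among its vertices gives $s\ge n/2>\floor{n/2}$, and~\eqref{eq:cost} gives $f(K_n)>\floor{n^2/4}$.
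\end{proof}

\section{Almost joins: proof of Theorem~\ref{thm:join}}\label{sec:join}

We use two standard results. The Corr\'adi--Hajnal theorem~\cite{CH} says that a graph on $3k$ vertices with minimum degree at least $2k$ contains $k$ vertex-disjoint triangles. Kahn's theorem~\cite{Kahn96} says that, for fixed $\theta>0$ and large $\Delta$, a graph of maximum degree at most $\Delta$ has a proper edge-coloring from any lists of size at least $(1+\theta)\Delta$. Steps 4 and 5 below have the same plan as the corresponding steps in~\cite{Zhang}.

\begin{proof}[Proof of Theorem~\ref{thm:join}]
Suppose not. Then there is a sequence of counterexamples that are $\ep$-joins, with $n\to\infty$ and $\ep=\ep(n)\to0$. Passing to a subsequence and enlarging $\ep$, we may assume that $\sqrt\ep\,n\to\infty$, and that either $e(B)\le\ep n^2$ (the \emph{sparse case}) or $e(B)\ge\zeta n^2$ for a fixed $\zeta>0$ (the \emph{dense case}).

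Call a pair \emph{wrong} if it is a non-edge between $A$ and $B$, an edge in $A$, or, in the sparse case only, an edge in $B$. Let $X$ be the set of vertices in more than $\sqrt\ep\,n$ wrong pairs, so $|X|=o(n)$. Put $A_0=A\setminus X$ and $B_0=B\setminus X$. For $x\in X$, let $\alpha(x)$ and $\beta(x)$ count its neighbors in $A_0$ and $B_0$. Define
\begin{align*}
X_A&=\{x\in X:\alpha(x)<0.4n,\ \beta(x)\ge0.45n\},\\
X_B&=\{x\in X:\beta(x)<0.4n,\ \alpha(x)\ge0.45n\},
\end{align*}
and $Z=X\setminus(X_A\cup X_B)$. A vertex $z\in Z$ is \emph{full} if $\alpha(z),\beta(z)\ge0.4n$, and \emph{light} otherwise. A light vertex has $\alpha(z),\beta(z)<0.45n$.

Let $A'=A_0\cup X_A$, $B'=B_0\cup X_B$, and $p=\max\{|A'|,|B'|\}$. A \emph{cross pair} has one end in $A'$ and one in $B'$. It is \emph{available} if it is an edge not yet used. The \emph{surcharge} of a block is its cost minus its number of cross pairs. A block with one vertex in $A'$ and the rest in $B'$, or the other way round, has surcharge $0$. We will find a decomposition of total surcharge at most $p|Z|$. Its cost is then at most
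\[
|A'||B'|+p|Z|=p(n-p)\le\floor{n^2/4},
\]
which is the desired contradiction.

In Steps 1 and 2, every block meets $Z$ and contains at most one cross pair. So each vertex of $A'\cup B'$ loses at most $|Z|$ cross pairs in these steps. Throughout them, at most $0.06n$ cross pairs are unavailable at any vertex, and $o(n^2)$ are unavailable in total.

\smallskip
\emph{Step 1: edges between full vertices.} Extend each such edge $zz'$ to a block $zz'ab$ of unused edges, with $a\in A_0$ and $b\in B_0$. This is possible because $z$ and $z'$ have at least $(0.3-o(1))n$ common neighbors in each of $A_0$ and $B_0$, and only $O(|Z|)$ edges at $z$ or $z'$ have been used. The block has surcharge $2$, and we charge $1$ to each of $z$ and $z'$.

\smallskip
\emph{Step 2: the other edges meeting $Z$.} Take each $z\in Z$ in turn. Let $N_A\subseteq A'$ and $N_B\subseteq B'$ consist of the vertices joined to $z$ by unused edges. Choose a maximum matching of available pairs between $N_A$ and $N_B$, and extend its edges to triangles with $z$. Use the other edges from $z$ to $N_A\cup N_B$ singly. Each of these blocks has surcharge $1$, which we charge to $z$. Afterwards, use each remaining edge inside $Z$ singly and charge it to a light end.

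If $z$ is full, then $|N_A|,|N_B|\ge0.39n$, and by Hall's theorem the matching saturates the smaller set. Each block of Step 1 at $z$ used one neighbor on each side, so the total charge of $z$ is at most $p$. If $z$ is light, then one of the two sets of unmatched vertices has size $o(n)$, as no available pair joins them. So the charge of $z$ is at most $0.45n+o(n)<p$.

All remaining blocks will have surcharge $0$.

\smallskip
\emph{Step 3: edges inside $A'$ or $B'$ that meet $X$.} We greedily extend each such edge to a triangle by two available pairs, with apex in $B_0$ or $A_0$, respectively. Every such triangle meets $X$, so a vertex of $A_0\cup B_0$ loses at most $2|X|$ cross pairs.

First treat the edges with both ends in $X$. Their ends have at least $(0.4-o(1))n$ common neighbors on the other side, and $o(n)$ used pairs. Then consider an edge $xa$ with $x\in X_A$ and $a\in A_0$. At least $\beta(x)-\alpha(x)-o(n)\ge(0.05-o(1))n$ pairs from $x$ to $B_0$ are still available, while only $o(n)$ pairs at $a$ are unavailable. So an apex exists. Edges between $X_B$ and $B_0$ are treated in the same way.

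\smallskip
\emph{Step 4: edges inside $A_0$.} Extend these greedily to triangles with apex in $B_0$, using no vertex as an apex more than $\lceil\sqrt\ep\,n\rceil$ times in this step. At most $\sqrt\ep\,n$ vertices reach this limit, and $G[A_0]$ has maximum degree at most $\sqrt\ep\,n$. So an apex always exists, and each vertex of $A_0\cup B_0$ still has at most $\mu n$ unavailable pairs, for some $\mu=o(1)$. In the sparse case we treat the edges inside $B_0$ in the same way.

\smallskip
\emph{Step 5: edges inside $B_0$ in the dense case.} Put $F=G[B_0]$, $\xi=\zeta/10$, $\sigma=\xi/20$, and $k=\floor{\sigma n}$. Let $Y$ be the set of vertices of degree at least $|B_0|-3\sigma n$ in $F$. We first lower their degrees using copies of $K_4$.

Fix distinct $a_1,\dots,a_k\in A_0$. Let $B_i$ be the set of $b\in B_0$ with $a_ib$ available, and let $Y_i=Y\cap B_i$. In round $i$ we choose vertex-disjoint triangles of unused edges in $B_i$, and add $a_i$ to each. The rounds use at most $2\sigma n$ edges of $F$ at any vertex, and at most $\sigma n^2$ in total.
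\begin{itemize}
\item If $|Y_i|\ge\xi n$, set aside at most two vertices of $Y_i$, neither set aside before, so that the number remaining is divisible by $3$. Each remaining vertex is joined by unused edges to all but at most $5\sigma n=\xi n/4$ of them. So they can be covered by the Corr\'adi--Hajnal theorem.
\item If $|Y_i|<\xi n$, cover $Y_i$ greedily. For an uncovered $y\in Y_i$, we need an unused edge whose ends lie in $B_i$, are uncovered in this round, and are joined to $y$ by unused edges. These conditions exclude at most $(\mu+3\xi+6\sigma)n^2<e(F)$ edges.
\end{itemize}
Every vertex of $Y$ is covered in at least $k-\mu n-1$ rounds. Hence the unused part of $F$ has maximum degree at most $(1/2-2\sigma+o(1))n$. To each of its edges $bb'$, assign the list of all $a\in A_0\setminus\{a_1,\dots,a_k\}$ with $ab$ and $ab'$ available. The lists have size at least $(1/2-\sigma-o(1))n$, so Kahn's theorem gives a proper coloring from them. Each edge forms a triangle with its color, and these triangles are edge-disjoint.

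\smallskip
In both cases only edges between $A'$ and $B'$ remain, and we use them singly.
\end{proof}

\section{Weighted covers: proof of Theorem~\ref{thm:cover}}\label{sec:cover}

Write $h(n)=k_t(T_{n,t})$ and $q=n/t$. Clearly $\CC_t(T_{n,t},\bc)=h(n)$. We consider a sequence of graphs $G$ with $n\to\infty$ and $\CC_t(G,\bc)\ge h(n)$, and show that eventually $G$ is the Tur\'an graph.

The outline is that of Zhang's proof for $\lambda=0$: bound the number of $(t+1)$-cliques by symmetrization, deduce stability, and then pay for the other cliques with transversal ones. When $\lambda>0$, a large clique must cover several new transversals to pay for itself, so we need a different construction.

\subsection{Stability}

Let $\CC^*_t$ denote the linear relaxation of $\CC_t$. We use three known results.
\begin{enumerate}
\item[(a)] Deleting $o(n^2)$ suitable edges of $G$ gives a graph $\tilde G$ with $\CC_t(G,\bc)\le\CC^*_t(\tilde G,\bc)+o(n^t)$. This is \cite[Theorem 1.9]{BHKNW}, where $\tilde G$ is the cleaned subgraph constructed in its proof.
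\item[(b)] A graph with $o(n^{t+1})$ copies of $K_{t+1}$ can be made $K_{t+1}$-free by deleting $o(n^2)$ edges. This is the removal lemma~\cite{EFR}.
\item[(c)] A $K_{t+1}$-free graph with $(1-o(1))h(n)$ copies of $K_t$ differs from a copy of $T_{n,t}$ in $o(n^2)$ pairs~\cite{MQ}.
\end{enumerate}

\begin{lemma}\label{lem:coverstab}
The graph $G$ differs from a copy of $T_{n,t}$ in $o(n^2)$ pairs.
\end{lemma}

\begin{proof}
By (a) and duality, the $t$-cliques of $\tilde G$ have weights $w(K)\in[0,1]$, of total at least $(1-o(1))q^t$, such that each clique of order $i\ge t$ contains weight at most $c_i$. Put $\kappa=(1-\lambda)t^{-t}$. For probability vectors $x$ on the vertex set, define
\[
P(x)=\sum_Kw(K)\prod_{v\in K}x_v+\kappa\sum_Q\prod_{v\in Q}x_v,
\]
where $Q$ runs over the $(t+1)$-cliques of $\tilde G$. We claim that $P\le t^{-t}$.

Moving mass between two nonadjacent vertices changes $P$ linearly, so some maximizer is supported on a clique. Label its vertices so that $x_1\ge\dots\ge x_k$, where we may assume $k\ge t$, and put $y=\sum_{j>t}x_j$. Let $W_j$ be the weight of the $t$-subsets with largest element $j$. Then $W_t+\dots+W_j\le1+\lambda(j-t)$, so partial summation gives $\sum_jW_jx_j\le x_t+\lambda y$. (This is the dual form of \cite[Lemma 3.2]{BHKNW}.) By the AM--GM inequality,
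\[
P(x)\le x_1\cdots x_{t-1}(x_t+\lambda y)+\kappa y\le t^{-t}\bigl(1-(1-\lambda)y\bigr)^t+\kappa y\le t^{-t}.
\]
Taking $x$ uniform now gives $k_{t+1}(\tilde G)=o(n^{t+1})$. Since $k_t(\tilde G)\ge(1-o(1))q^t$, the lemma follows from (b) and (c).
\end{proof}

\subsection{The cover}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $U_1,\dots,U_t$ be the classes given by Lemma~\ref{lem:coverstab}. Call a pair \emph{wrong} if it is an edge inside a class or a non-edge between classes. There is a set $X$ of $o(n)$ vertices such that every other vertex is in $o(n)$ wrong pairs, uniformly.

Fix a small $\gamma=\gamma(t)>0$. Say that $x\in X$ \emph{fits} class $i$ if it has at most $\gamma q$ neighbors in $U_i$ and at least $(1-\gamma)q$ neighbors in every other class. Let $V_i$ consist of $U_i\setminus X$ and the vertices fitting class $i$. Let $Z$ consist of the vertices of $X$ fitting no class. Then $|V_i|=(1+o(1))q$, and the new classes still have $o(n^2)$ wrong pairs. Each vertex of $V_i$ has at most $2\gamma q$ neighbors in $V_i$ and at most $2\gamma q$ non-neighbors in each other $V_j$.

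A \emph{transversal} is a $t$-set meeting every $V_i$. We choose cliques one at a time to cover all $t$-cliques that are not transversals, and at the end take each uncovered transversal clique singly. The \emph{net cost} of a chosen clique is its cost minus the number of transversals that it newly covers. There are at most $h(n-|Z|)$ transversals, so
\begin{equation}\label{eq:net}
\CC_t(G,\bc)\le h(n-|Z|)+\text{total net cost}.
\end{equation}

\emph{Step 1: cliques avoiding $Z$.} Let $K$ be a $t$-clique of $G-Z$ that misses $j\ge1$ classes. An \emph{extension} of $K$ is a clique formed by adding one vertex from each missed class. For small $\gamma$ there are at least $(q/2)^j$ extensions. An extension has $k_i\ge1$ vertices in $V_i$, with $\sum_i(k_i-1)=j$. It contains $\prod_ik_i$ transversals, and this number is between $j+1$ and $2^t$.

For all such $K$, independently, choose a uniformly random extension $K^+$. Suppose that a fixed transversal $T$ lies in $K^+$. Then the $j$ added vertices belong to $T$. Moreover, $K$ consists of the other $t-j$ vertices of $T$ and of $j$ further vertices, each adjacent to the vertex of $T$ in its own class. Therefore
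\[
\sum_K\mathbb P(T\subseteq K^+)\le\sum_{j\ge1}\binom tj(2t\gamma q)^j(2/q)^j=(1+4t\gamma)^t-1\le2^{-t-3}.
\]
For distinct $K,K'$ with extensions $Q,Q'$ sharing a transversal, declare the event that $K^+=Q$ and $K'^+=Q'$ to be bad. The bad events involving a given $K$ have total probability at most $1/8$. So each bad event has probability at most $1/8$, and is mutually independent of all the others apart from a family of total probability at most $1/4$. By the asymmetric local lemma~\cite{MR}, some choice avoids all bad events.

We take these extensions. Each has net cost at most $1+\lambda j-(j+1)<0$. Each $K$ contains a wrong pair, so there are $o(n^t)$ extensions, and they cover $o(n^t)$ transversals.

\smallskip
\emph{Step 2: cliques meeting $Z$.} For each $z\in Z$ in turn, we cover the $t$-cliques through $z$ at net cost at most
\begin{equation}\label{eq:z}
\bigl(1-(1-\lambda)\gamma+o(1)\bigr)q^{t-1},
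\end{equation}
while covering at most $n^{t-1}$ transversals. Only $o(n^{t-1})$ of these cliques contain a second vertex of $Z$ or two vertices of one class, and we take those singly. Each of the others misses exactly one class.

Let $N_i=N(z)\cap V_i$ and $d_i=|N_i|$, relabelled so that $d_1\ge\dots\ge d_t$. As $z$ fits no class,
\begin{equation}\label{eq:nofit}
d_{t-1}\le(1-\gamma+o(1))q\qquad\text{or}\qquad d_t\ge(\gamma-o(1))q .
\end{equation}
If $d_{t-1}<\gamma q$, then at most $(t\gamma+o(1))q^{t-1}$ cliques remain, and taking them singly meets~\eqref{eq:z}.

Otherwise we use a sum of labels, a standard device that Huang and Shi~\cite{HS} applied to triangle packings. Label the vertices of each $N_i$ by residues modulo $d_{t-1}$, surjectively for $i\le t-1$ and injectively for $i=t$. Let $\mathcal T_s$ be the set of transversals in $N_1\times\dots\times N_t$ with label sum $s$. Then $|\mathcal T_s|=Dd_t$, where $D=d_1\cdots d_{t-2}$. A choice of one vertex from each $N_j$ with $j\ne i$ always extends to a member of $\mathcal T_s$ if $i\le t-1$. For $i=t$, exactly $Dd_t$ of the $Dd_{t-1}$ choices extend.

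Call a transversal \emph{spoiled} if it is not a clique or is already covered. There are $o(n^t)$ of these, so some $\mathcal T_s$ has only $o(n^{t-1})$ spoiled members. For every other $T\in\mathcal T_s$, take the clique $T\cup\{z\}$, which has net cost $\lambda$. Take all remaining $t$-cliques through $z$ singly. The net cost is at most
\[
\lambda Dd_t+D(d_{t-1}-d_t)+o(n^{t-1})=D\bigl(d_{t-1}-(1-\lambda)d_t\bigr)+o(n^{t-1}).
\]
By~\eqref{eq:nofit}, this meets~\eqref{eq:z}.

\smallskip
To conclude, note that $h(n)-h(n-|Z|)=(1+o(1))|Z|q^{t-1}$. If $Z$ is nonempty, or if any clique was chosen in Step 1, then~\eqref{eq:net} and~\eqref{eq:z} give $\CC_t(G,\bc)<h(n)$, contrary to assumption. So $Z$ is empty and every $t$-clique is a transversal. There are at least $h(n)$ of them, so the classes are balanced and completely joined to each other. An edge inside a class would now extend to a $t$-clique that is not a transversal. Hence $G$ is isomorphic to $T_{n,t}$.
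\end{proof}

\paragraph{Remark.}
Let $\lambda\ge1$. Let $G$ be complete multipartite with $t-1$ classes of size $2s$ and two of size $s$, so that $n=2st$. Give weight $1$ to the $h(n)$ cliques of order $t$ that miss a small class, and weight $\min\{1,\lambda-1\}$ to those that miss one fixed large class. No clique contains more weight than it costs. Thus $\CC_t(G,\bc)\ge h(n)$, with strict inequality if $\lambda>1$. So the uniqueness in Theorem~\ref{thm:cover} fails at $\lambda=1$, and the bound itself fails for $\lambda>1$. We do not know whether the bound holds at $\lambda=1$ for $t\ge3$.

\section{The integrality gap for covers}\label{sec:gap}

In Section~\ref{sec:cover} we passed to a subgraph $\tilde G$ before rounding. It was conjectured in \cite[Conjecture 5.2]{BHKNW} that this is unnecessary for unit costs, that is, that $\CC_t(G)\le\CC^*_t(G)+o(n^t)$. This is false.

\begin{proposition}
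For all $t\ge1$ and $m\ge2$, there is a graph $G$ on $(t+4)m$ vertices with $\CC_t(G)-\CC^*_t(G)\ge m^t/2$.
\end{proposition}

\begin{proof}
Let $F$ consist of $m$ disjoint $5$-cycles, and let $G$ be the join of $F$ with $t-1$ independent sets of size $m$. There are $m^{t-1}$ sets $P$ with one vertex in each independent set, and no clique contains two of them. Covering the cliques $P\cup\{v\}$ with $v\in V(F)$ takes at least $3m$ cliques through $P$. So $\CC_t(G)\ge3m^t$.

Now give weight $1/2$ to each clique $P\cup e$ with $e\in E(F)$. Each $P\cup\{v\}$ receives weight $1$. Every other $t$-clique contains an edge of $F$ and misses one independent set, so it receives weight $m/2\ge1$. Hence $\CC^*_t(G)\le5m^t/2$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BHKNW} J. Balogh, J. He, R. A. Krueger, T. Nguyen, and M. C. Wigal, Clique covers and decompositions of cliques of graphs, \emph{Adv. Comb.} 2026:9; arXiv:2412.05522.

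\bibitem{BW} J. Balogh and M. C. Wigal, Packing edge disjoint cliques in graphs, \emph{Combinatorica} 45 (2025), article 56.

\bibitem{BKLO} B. Barber, D. K\"uhn, A. Lo, and D. Osthus, Edge-decompositions of graphs with high minimum degree, \emph{Adv. Math.} 288 (2016), 337--385.

\bibitem{BLPPPV} A. Blumenthal, B. Lidick\'y, Y. Pehova, F. Pfender, O. Pikhurko, and J. Volec, Sharp bounds for decomposing graphs into edges and triangles, \emph{Combin. Probab. Comput.} 30 (2021), 271--287.

\bibitem{CHX} Y. Chen, J. He, and T. Xie, On the $4$-clique cover number of graphs, arXiv:2506.10478.

\bibitem{Chung} F. R. K. Chung, On the decomposition of graphs, \emph{SIAM J. Algebraic Discrete Methods} 2 (1981), 1--12.

\bibitem{CH} K. Corr\'adi and A. Hajnal, On the maximal number of independent circuits in a graph, \emph{Acta Math. Acad. Sci. Hungar.} 14 (1963), 423--439.

\bibitem{DMP} H. Dau, O. Milenkovic, and G. J. Puleo, On the triangle clique cover and $K_t$ clique cover problems, \emph{Discrete Math.} 343 (2020), 111627.

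\bibitem{EFR} P. Erd\H{o}s, P. Frankl, and V. R\"odl, The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent, \emph{Graphs Combin.} 2 (1986), 113--121.

\bibitem{EGP} P. Erd\H{o}s, A. W. Goodman, and L. P\'osa, The representation of a graph by set intersections, \emph{Canad. J. Math.} 18 (1966), 106--112.

\bibitem{GKe} E. Gy\H{o}ri and B. Keszegh, On the number of edge-disjoint triangles in $K_4$-free graphs, \emph{Combinatorica} 37 (2017), 1113--1124.

\bibitem{GKo} E. Gy\H{o}ri and A. V. Kostochka, On a problem of G. O. H. Katona and T. Tarj\'an, \emph{Acta Math. Acad. Sci. Hungar.} 34 (1979), 321--327.

\bibitem{HR} P. E. Haxell and V. R\"odl, Integer and fractional packings in dense graphs, \emph{Combinatorica} 21 (2001), 13--38.

\bibitem{HM} J. He and F. Ma, Sharp fractional clique packings in clique-free graphs, arXiv:2611.41062.

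\bibitem{HS} S. Huang and L. Shi, Packing triangles in $K_4$-free graphs, \emph{Graphs Combin.} 30 (2014), 627--632.

\bibitem{Kahn81} J. Kahn, Proof of a conjecture of Katona and Tarj\'an, \emph{Period. Math. Hungar.} 12 (1981), 81--82.

\bibitem{Kahn96} J. Kahn, Asymptotically good list-colorings, \emph{J. Combin. Theory Ser. A} 73 (1996), 1--59.

\bibitem{KLMP} D. Kr\'al', B. Lidick\'y, T. L. Martins, and Y. Pehova, Decomposing graphs into edges and triangles, \emph{Combin. Probab. Comput.} 28 (2019), 465--472.

\bibitem{MQ} J. Ma and Y. Qiu, Some sharp results on the generalized Tur\'an numbers, \emph{European J. Combin.} 84 (2020), 103026.

\bibitem{MR} M. Molloy and B. Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.

\bibitem{Zhang} W. Zhang, Clique decompositions and covers for large graphs, arXiv:2608.25233.

\end{thebibliography}

\end{document}
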